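# A short proof of Rains' elliptic isomonodromy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains showed that a 2×2 matrix of elliptic Selberg integrals is the fundamental matrix of a difference equation with a lattice of monodromy-preserving deformations. We prove this from one residue computation and Liouville's theorem, without the theory of biorthogonal functions. The same argument describes the shift matrix and every deformation matrix by a single formula.

## 1. Introduction

### Previous work

The main theorem of Rains' paper [R, Theorem 3.9] gives an isomonodromy interpretation of the hypergeometric solutions of the elliptic Painlevé equation and its higher-order analogues. His proof first establishes:

1. biorthogonality and a Cauchy transform formula, by symmetrization and interpolation (Theorem 3.1);
2. a determinant identity, by the theta addition law (Lemma 3.3);
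3. analogous identities for a second kind of row (Lemma 3.4);
4. four Plücker relations linking the two kinds of row (Theorem 3.6);
5. the monodromy of the first kind of row, by a residue in the Cauchy transform, and then of the second kind, by the Plücker relations (Lemma 3.8).

To describe the coefficients (Theorems 4.2, 4.3 and 4.6), he bounds a polar divisor using [R2, Lemma 10.4]. He then treats the shift matrix and the generating deformations separately.

To my knowledge this is the only proof in the literature. The Padé method of Noumi, Tsujimoto and Yamada [NTY, Y] gives short derivations of elliptic Lax pairs, but its special solutions are built from terminating series, and it does not identify the monodromy of Rains' integrals. Ormerod and Rains [OR] deform general equations of the same shape, and [R3] constructs an elliptic Riemann–Hilbert correspondence through noncommutative geometry. Witte [W] treats quadratic lattices using orthogonal polynomials.

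### What is new

Steps 1–4 can be omitted. The Selberg integrand vanishes when two variables coincide, so **a pole crossing the contour captures at most one variable**. The resulting residue of the second column of Rains' matrix is already a multiple of the first column, for both kinds of row. This gives the monodromy directly from the definitions, and Liouville's theorem then gives the determinant.

The bound on the polar divisor is also unnecessary. It suffices to find one regular point in each orbit of $z\mapsto pz$. This proves Rains' Theorems 4.2, 4.3 and 4.6 together, and the holomorphy statement holds for every lattice vector.

Sections 3 and 4 contain the whole proof of the main theorem, and Section 5 treats the coefficients. We use only elementary complex analysis and the functional equations of the theta and elliptic gamma functions.

The matrix and the final comparison of $p$-shift matrices are due to Rains. Viewing the $p$-shift as monodromy goes back to Etingof [E]. Combining a triangular jump with Liouville's theorem is standard in the Riemann–Hilbert approach to orthogonal polynomials [FIK]. Our residue lemma is a contour version of the classical operation of adding a point mass to a weight [U].

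## 2. Definitions and statement

Fix $0<|p|,|q|<1$ and a square root of $q$. Put

$$
\theta_p(z)=\prod_{i\ge0}(1-p^iz)(1-p^{i+1}/z),\qquad
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},
$$

and $(p;p)=\prod_{i\ge1}(1-p^i)$. Write $\theta=\theta_p$. A sign $\pm$ in an exponent inside $\theta$ or $\Gamma$ denotes the product over both signs. The infinite products give

$$
\theta(pz)=\theta(1/z)=-\theta(z)/z,\qquad
\Gamma(qz)=\theta(z)\Gamma(z),\qquad
1/\Gamma(z^{\pm1})=\theta(z)\theta_q(1/z).
$$

Consequently $\psi_x(z)=\psi(x,z)=x^{-1}\theta(xz^{\pm1})$ satisfies

$$
\psi(1/x,z)=\psi(x,z)=-\psi(z,x),\qquad \psi(px,z)=(px^2)^{-1}\psi(x,z). \tag{1}
$$

Let $m,n\ge0$, and let $u_0,\dots,u_{2m+5}\in\mathbb C^*$ satisfy the balancing condition

$$
q^{2n-2}\prod_r u_r=(pq)^{m+1}. \tag{2}
$$

Define

$$
\Delta(z)=\frac{\prod_r\Gamma(u_rz^{\pm1})}{\Gamma(z^{\pm2})},\qquad
\rho(z)=\frac{z\Delta(z)}{\theta(z^2)}=z\,\theta_q(z^{-2})\prod_r\Gamma(u_rz^{\pm1}).
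$$

Then $\rho(1/z)=-\rho(z)$. The poles of $\Delta$ and $\rho$ lie in $U\cup U^{-1}$, where $U=\{p^iq^ju_r:i,j\ge0,\ 0\le r<2m+6\}$.

### The integrals

Set $I_{-1}=0$, $I_0=1$, and

$$
I_N[g]=\frac1{N!}\int_{C^N}\prod_{i<j}\psi(z_i,z_j)^2\prod_{i=1}^N g(z_i)\,d\omega(z_i),
\qquad
d\omega(z)=\frac{(p;p)^2}{2}\,\Delta(z)\frac{dz}{2\pi \mathrm i z}.
$$

Since $\Gamma(q)=(p;p)/(q;q)$, the integral $I_n[1]$ is the elliptic Selberg integral $I\!I_n$ of [R] with $t=q$.

Each $g$ below is a ratio of products of functions $\psi_y$. Its *inner set* $S$ is the union of $U$ and the sets

$$
P_y=\{p^iy,\ p^{i+1}/y:i\ge0\},
$$

one for each $\psi_y$ in the denominator. A *contour for* $S$ is a cycle in $\mathbb C^*$ with winding number 1 on $S$ and 0 on $S^{-1}$.

Such a contour exists when $S\cap S^{-1}=\varnothing$: take a circle about 0 and correct it by finitely many small circles. By Cauchy's theorem the integral does not depend on the choice. It is holomorphic in the parameters wherever a contour exists, since the same contour serves nearby.

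### The matrix

A *label* is a symbol $v$ or $\hat v$, with $v\in\mathbb C^*$. Each label defines a row:

$$
\begin{aligned}
f_v(x)&=I_n[\psi_x/\psi_v],&
h_v(x)&=\psi(v,x)\,I_{n+1}[1/(\psi_x\psi_v)],\\
f_{\hat v}(x)&=-\psi(v,x)\,I_{n-1}[\psi_x\psi_v],\qquad&
h_{\hat v}(x)&=-I_n[\psi_v/\psi_x].
\end{aligned}
$$

In the notation of [R], $f_a(x)=F_n(x;a)$ and $h_a(x)=F_n^+(x,a)$. The sign of $f_{\hat v}$ corrects a misprint there (see Section 6). So that the integrals are defined, we assume that contours exist for $U$, and for $U\cup P_v$ whenever the label $v$ is used.

For two labels $a,b$, Rains' matrix $M=M_n(z;a,b)$ is given by

$$
Y=\begin{pmatrix}f_a&h_a\\f_b&h_b\end{pmatrix},\qquad
M=Y\begin{pmatrix}1&0\\0&1/\rho\end{pmatrix}.
$$

Put $\delta=I_n[1]\,F_n^+(a,b)$, where $F_n^+(v,b)=h_b(v)$ and $F_n^+(\hat v,b)=f_b(v)$.

### Isomonodromy

A *$p$-theta matrix of multiplier $cz^k$* is a meromorphic matrix $A$ on $\mathbb C^*$ with $\det A\not\equiv0$ and $A(pz)=cz^kA(z)$. Let $M$ be a fundamental matrix of the corresponding equation, so $M(qz)=A(z)M(z)$ and $\det M\not\equiv0$. The *weak monodromy* is the class, under $q$-elliptic gauge transformations, of the transpose of

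$$
T(z)=M(z)^{-1}M(pz).
$$

Two equations are *isomonodromic* if these classes agree. They are *theta-isomonodromic* if their shift matrices satisfy $A'(z)B(z)=B(qz)A(z)$ for a $p$-theta matrix $B$.

A *move* consists of arbitrary new labels $a',b'$ and a substitution

$$
z'=\epsilon q^lz,\qquad u_r'=\epsilon q^{k_r}u_r,\qquad n'=n+\nu\ge0,
$$

where

$$
\epsilon=\pm1,\qquad l\in\tfrac12\mathbb Z,\qquad k_r\in l+\mathbb Z,\qquad \nu\in\mathbb Z,\qquad 2\nu+\sum_rk_r=0.
$$

Moves preserve (2). Primes denote objects formed from the new data.

**Theorem 1 (Rains).** *The matrix $M$ is meromorphic on $\mathbb C^*$ and symmetric in the $u_r$, and $\det M=\delta/\rho$. Suppose $\delta\ne0$, and put $A(z)=M(qz)M(z)^{-1}$.*

*(a) We have $A(pz)=q^{-2n}A(z)$ and $A(1/qz)A(z)=1$.*

*(b) For any move with $\delta'\ne0$, put*

$$
\mu(z)=\frac{(pz^2)^n}{(pz'^2)^{n'}},\qquad B(z)=M'(z')M(z)^{-1}.
$$

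*Then*

$$
T'(z')=\mu(z)T(z),\qquad B(pz)=\mu(z)B(z),\qquad A'(z')B(z)=B(qz)A(z).
$$

*Thus every move preserves the theta-isomonodromy class. If $l=\nu=0$, then $\mu=1$. Hence the isomonodromy class is invariant under changes of labels, permutations, integer shifts of sum zero, and simultaneous negation.*

The condition $\delta\neq0$ is implicit in [R]. By the determinant formula, it is exactly the condition for $M$ to be nonsingular.

## 3. The residue

Fix a label and omit it from the notation. Both kinds of row have the form

$$
f(x)=\kappa(x)\phi(x)\,I_N[\phi\psi_x],\qquad h(x)=\kappa(x)\,I_{N+1}[\phi/\psi_x],
$$

where $(\kappa,\phi,N)$ is $(\psi_v,1/\psi_v,n)$ or $(-1,\psi_v,n-1)$. The inner set $S$ of $f$ does not depend on $x$, so $f$ is holomorphic on $\mathbb C^*$.

Let $C$ be any contour for $S$ that misses the points $p^jx^{\pm1}$, $j\in\mathbb Z$. Write $h^C(x)$ for the expression $h(x)$ integrated over $C$, whatever its winding numbers at those points. By (1),

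$$
\begin{aligned}
f(1/x)&=f(x),& f(px)&=(px^2)^{-n}f(x),\\
h^C(1/x)&=h^C(x),\qquad& h^C(px)&=(px^2)^nh^C(x).
\end{aligned} \tag{3}
$$

Call $x$ *general* if the points $p^jx^{\pm1}$ are distinct and lie outside $S\cup S^{-1}$. This excludes countably many $x$. Let $\gamma_x$ be a small positively oriented circle about $x$.

**Lemma 1.** *For general $x$, we have $h^{C+\gamma_x}(x)=h^C(x)+\frac12\rho(x)f(x)$.*

*Proof.* If $N=-1$ there is nothing to prove. Otherwise expand the domain $(C+\gamma_x)^{N+1}$, and consider a term in which some variable, say $z_0$, runs over $\gamma_x$.

As $z\to x$ we have $\theta(x/z)\sim(p;p)^2(1-x/z)$. Hence, for $H$ holomorphic near $x$,

$$
\int_{\gamma_x}\frac{H(z)}{\psi_x(z)}\,d\omega(z)=\tfrac12\rho(x)H(x).
$$

Integrating over $z_0$ therefore turns each factor $\psi(z_0,z_i)^2/\psi_x(z_i)$ into $\psi_x(z_i)$. What remains is $\frac12\rho(x)\phi(x)$ times the integrand of $I_N[\phi\psi_x]$.

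This integrand has no pole at $z_i=x$, so all terms with a second variable on $\gamma_x$ vanish. The $N+1$ terms with exactly one variable on $\gamma_x$ are equal, and their sum is $\frac12\rho(x)f(x)$. ∎

**Lemma 2.** *The function $h$ extends meromorphically to $\mathbb C^*$. It is holomorphic on $\Omega=\mathbb C^*\setminus(pU\cup U^{-1})$, and*

$$
h(1/x)=h(x)-\rho(x)f(x),\qquad h(px)=(px^2)^nh(1/x).
$$

*Proof.* Given $x_0$, choose a contour $C$ for $S$ missing $p^{\mathbb Z}x_0^{\pm1}$. Then $h^C$ is holomorphic near $x_0$. For general $x$ near $x_0$, correct $C$ to a contour for $S\cup P_x$ by adding multiples of $\gamma_y$ at the finitely many points $y=p^jx^{\pm1}$ where the winding number is wrong. The exponents and multiples do not depend on $x$.

By (3) and Lemma 1 applied at $y$, each circle contributes a monomial in $x$ times $\rho(y)f(y)$. This gives the meromorphic continuation.

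If $x_0\in\Omega$, then $P_{x_0}$ misses $U^{-1}$ and $P_{x_0}^{-1}$ misses $U$. So any $y$ that lies in $U\cup U^{-1}$ when $x=x_0$ already has the correct winding number. Every correction is therefore holomorphic at $x_0$.

Finally, for general $x$, the set $P_{1/x}=P_{px}$ is obtained from $P_x$ by replacing $x$ with $1/x$. If $C$ is a contour for $h(x)$, then $C-\gamma_x+\gamma_{1/x}$ is one for both $h(1/x)$ and $h(px)$. The second identity now follows from (3). By (3) and Lemma 1,

$$
h(1/x)-h(x)=\tfrac12\bigl(\rho(1/x)-\rho(x)\bigr)f(x)=-\rho(x)f(x).\qquad∎
$$

We also need an observation about orbits.

**Lemma 3.** *If $S_1,S_2\subset\mathbb C^*$ are bounded and $S_1\cap S_2^{-1}=\varnothing$, then every orbit $p^{\mathbb Z}z$ has a point outside $pS_1\cup S_2^{-1}$.*

*Proof.* If the orbit misses $S_2^{-1}$, take a point of large modulus. Otherwise take $py$, where $y$ is the point of the orbit in $S_2^{-1}$ of least modulus. ∎

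## 4. Proof of Theorem 1

Symmetry in the $u_r$ is clear from the definition. By (3) and Lemma 2, $Y$ is meromorphic and

$$
Y(1/z)=Y(z)\begin{pmatrix}1&-\rho(z)\\0&1\end{pmatrix},\qquad
Y(pz)=Y(1/z)\begin{pmatrix}(pz^2)^{-n}&0\\0&(pz^2)^n\end{pmatrix}. \tag{4}
$$

**The determinant.** By (4), $\det Y$ is invariant under $z\mapsto pz$. It is holomorphic on $\Omega$, which meets every orbit by Lemma 3. It is therefore an elliptic function without poles, and hence constant.

We evaluate it at $z=v$, where $a=v$ or $a=\hat v$.

- If $a=v$, then $v\in\Omega$ and the first row of $Y(v)$ is $(I_n[1],0)$.
- If $a=\hat v$ and a contour for $U\cup P_v$ exists, that row is $(0,-I_n[1])$.

In both cases $\det Y=\delta$. The remaining hatted labels form a discrete set and follow by continuity in $v$. Thus $\det M=\delta/\rho$.

**The monodromy.** In terms of $M$, the equations (4) read

$$
M(1/z)=M(z)J,\qquad J=\begin{pmatrix}1&1\\0&-1\end{pmatrix}, \tag{5}
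$$

$$
T(z)=(pz^2)^{-n}\begin{pmatrix}1&-e(z)\\0&e(z)\end{pmatrix},\qquad
e(z)=(pz^2)^{2n}\frac{\rho(z)}{\rho(pz)}. \tag{6}
$$

We show that moves preserve $e$. For $j\in\mathbb Z$, put $[x]_j=\Gamma(q^jx)/\Gamma(x)$. This is a product of $|j|$ theta functions, or the reciprocal of such a product, and

$$
\frac{[px]_j}{[x]_j}=\frac{\theta_q(q^jx)}{\theta_q(x)}=(-x)^{-j}q^{-j(j-1)/2}.
$$

The product formula for $\rho$ gives

$$
W(z):=\frac{\rho'(z')}{\rho(z)}
=\epsilon\,(-q^lz^2)^{-2l}\prod_r[u_rz]_{k_r+l}\,[u_r/z]_{k_r-l}. \tag{7}
$$

Under $z\mapsto pz$, the prefactor is multiplied by $p^{-4l}$, and the $r$-th factor by

$$
(-u_r)^{-2l}\,p^{\,l-k_r}\,q^{\,l-2lk_r}\,z^{-2k_r}.
$$

Using $\sum k_r=-2\nu$ and then (2), we obtain

$$
\frac{W(pz)}{W(z)}
=p^{-4l}\Bigl(\prod_ru_r\Bigr)^{-2l}(pq)^{(2m+6)l}(pz'^2)^{2\nu}
=q^{4ln}(pz'^2)^{2\nu}=\mu(z)^{-2}.
$$

Hence $e'(z')/e(z)=\mu(z)^{-2}W(z)/W(pz)=1$, and (6) gives $T'(z')=\mu(z)T(z)$. It follows that

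$$
B(pz)=M'(z')\,T'(z')T(z)^{-1}M(z)^{-1}=\mu(z)B(z).
$$

Both $A'(z')B(z)$ and $B(qz)A(z)$ equal $M'(qz')M(z)^{-1}$. This proves (b).

The move $z'=qz$, with all other data unchanged, has $B=A$ and $\mu=q^{-2n}$. Finally, (5) gives

$$
A(1/qz)=M(z)J\,\bigl(M(qz)J\bigr)^{-1}=A(z)^{-1}.
$$

This proves (a). ∎

The Plücker relations now come as a by-product, since the numbers $I_n[1]F_n^+(a,b)$ are the 2×2 minors of the rows $(f_a,h_a)$.

## 5. The shift matrix and all deformation matrices

Fix a move as in Theorem 1. Write (7) as $W=\alpha/\beta$, where $\alpha$ collects the theta factors in the numerator and $\beta$ those in the denominator. The monomial may be divided between them in any way. Put $D=\operatorname{diag}(\alpha,\beta)$.

Call $u$ *generic* if no product $u_ru_s$, and no ratio $u_r/u_s$ with $r\ne s$, lies in $p^{\mathbb Z}q^{\mathbb Z}$. This removes countably many proper hypersurfaces from the locus (2), so generic $u$ are dense in it.

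**Theorem 2.** *For every move, $\tilde B=\alpha B$ is a holomorphic $p$-theta matrix with determinant $\alpha\beta\,\delta'/\delta$, and*

$$
\tilde B(z)=Y'(z')\,D(z)\,Y(z)^{-1}=Y'(1/z')\,D(z)\,Y(1/z)^{-1}. \tag{8}
$$

*Proof.* The first formula is the definition of $B$. The second follows from (5) and $\rho(1/z)=-\rho(z)$. The determinant and the theta property follow from Theorem 1.

Write $z'=\lambda z$. Since $\det Y$ is a nonzero constant, Lemma 2 and (8) confine the poles of $\tilde B$ to $pS_1\cup S_2^{-1}$, where

$$
S_1=U\cup\lambda^{-1}U',\qquad S_2=U\cup\lambda U'.
$$

Both sets are bounded and consist of points $p^iq^ju_r$ with $i,j\in\mathbb Z$. For generic $u$, Lemma 3 therefore gives a regular point of $\tilde B$ in every orbit. The poles of a $p$-theta matrix fill whole orbits, so there are none.

For arbitrary $u$ and $z_0$, choose a small circle about $z_0$ on which all the contours exist. This is possible because they fail to exist only for a discrete set of $z$. On that circle $\tilde B$ is jointly continuous in $z$ and the nearby parameters. The integrals $\oint(z-z_0)^j\tilde B(z)\,dz$, $j\ge0$, vanish for generic parameters, and hence also at $u$. So $z_0$ is not a pole. ∎

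We now read off the explicit statements in [R, Theorems 4.2, 4.3 and 4.6].

**The shift matrix.** For the move $z'=qz$, take

$$
\alpha(z)=q^{-1}z^{-2}\prod_r\theta(u_rz),\qquad \beta(z)=\alpha(1/qz).
$$

By (2), $\alpha(pz)=q^{2n}(pqz^2)^{-m-3}\alpha(z)$. Thus $\tilde A=\alpha A$ is holomorphic, with

$$
\tilde A(pz)=(pqz^2)^{-m-3}\tilde A(z),\qquad
\det\tilde A(z)=\prod_r\theta(u_rz)\theta(u_r/qz).
$$

By Theorem 1(a), $\tilde A(1/qz)$ is the adjugate of $\tilde A(z)$.

**The half step.** Let $\epsilon=1$, $l=\frac12$ and $\nu=0$, with $k_r=\frac12$ for $r<m+3$ and $k_r=-\frac12$ otherwise. Take

$$
\alpha(z)=(q^{1/2}z)^{-1}\prod_{r<m+3}\theta(u_rz),\qquad
\beta(z)=-z\prod_{r\ge m+3}\theta(u_r/qz).
$$

Then $\tilde B$ is holomorphic, with determinant $\alpha\beta\,\delta'/\delta$ and multiplier $q^{-n}p^{-1}\prod_{r<m+3}(-u_rz)^{-1}$.

**Values at the singular points.** The special values are identities of meromorphic functions of the parameters, so we may take $u$ generic. Then $u_s,u_s/q\in\Omega$, and likewise for the primed data.

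At a zero of $\beta$ with $z\in\Omega$ and $z'\in\Omega'$, the first formula in (8) becomes

$$
\tilde B(z)=\frac{\alpha(z)}{\delta}
\begin{pmatrix}f'_{a'}(z')\\ f'_{b'}(z')\end{pmatrix}
\begin{pmatrix}h_b(z)&-h_a(z)\end{pmatrix}.
$$

This applies at $z=u_s/q$, for all $s$ in the case of $\tilde A$ and for $s\ge m+3$ in the half step.

At a zero of $\alpha$ with $1/z\in\Omega$ and $1/z'\in\Omega'$, the second formula becomes

$$
\tilde B(z)=\frac{\beta(z)}{\delta}
\begin{pmatrix}h'_{a'}(1/z')\\ h'_{b'}(1/z')\end{pmatrix}
\begin{pmatrix}-f_b(1/z)&f_a(1/z)\end{pmatrix}.
$$

This applies at $z=1/u_s$, for all $s$ in the case of $\tilde A$ and for $s<m+3$ in the half step.

**Values of $\tilde A$ at the ramification points.** If $z^2=1/q$, then $\rho(z)=0$, so (4) gives $Y(qz)=Y(1/z)=Y(z)$. Also $\beta(z)=\alpha(z)$. Hence $\tilde A(z)$ is the scalar $\prod_r\theta(u_rz)$.

If $z^2=p/q$, then (4) gives $Y(qz)=Y(p/z)=Y(z)\operatorname{diag}(q^{-n},q^n)$. Also $\beta(z)=\alpha(z/p)=q^{-2n}\alpha(z)$. Hence $\tilde A(z)$ is the scalar $q^{-n}p^{-1}\prod_r\theta(u_rz)$.

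## 6. Comparison with the printed statement

**Signs.** In [R], $F_n(x;\hat v)$ is printed with prefactor $+\psi(v,x)$. By Lemma 2, a hatted row would then jump by $+\rho f$ and an unhatted row by $-\rho f$, whereas [R, Lemma 3.8] asserts the jump $-\rho f$ for both. Our sign is therefore the intended one. This can be checked at $n=1$, where $h_{\hat v}$ is a single integral. The second column of (6) also differs in sign from the matrix displayed in Rains' proof, which does not affect the theorem.

**Negation.** "Simultaneous negation of all parameters" in [R] must include $z$, as it does in our moves. A gauge transformation multiplies $\det A$ by $\det B(qz)/\det B(z)$, so it preserves the total order of $\det A$ along each $q$-orbit in $\mathbb C^*/p^{\mathbb Z}$. Up to a monomial,

$$
\det A=\prod_r\frac{\theta(u_r/qz)}{\theta(u_rz)}.
$$

For sufficiently general $p,q,u$, the total order along the orbit of $u_0$ is 1. It becomes 0 if the $u_r$ are negated and $z$ is not.
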